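# Finite spectrum and finite-time extinction for strings with a general singular damping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the damped wave equation on an interval for every non-negative damping with a finite first moment with respect to the distance to the endpoints. We determine all dampings with finite spectrum, show that these spectra are exactly the finite sets of negative numbers, and characterize the solutions that vanish in finite time. If a moment of order less than one is finite, non-zero solutions of this kind exist precisely when the damping equals $n/x$, $n\in\mathbb N$, near an endpoint, $x$ being the distance to it. The lengths of these layers determine the extinction time and the density of eigenvalues. This description fails for the first moment.

## 1. Introduction

This paper concerns the problem
$$u_{tt}+2a(x)u_t=u_{xx},\quad x\in\mathcal I:=(0,1),\qquad u(0,t)=u(1,t)=0,\tag{1.1}$$
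with initial data $(u_0,u_1)\in W_0^{1,2}(\mathcal I)\times L^2(\mathcal I)$ and a damping in one of the classes
$$\mathcal A_\gamma:=\Big\{a\ge0:\ \int_0^1(x(1-x))^\gamma a(x)\,dx<\infty\Big\},\qquad 0<\gamma\le1 .$$
For instance, $\alpha x^{-\beta}$ with $\alpha>0$ and $\beta<2$ lies in $\mathcal A_\gamma$ for some $\gamma<1$.

For dampings of bounded variation, the root vectors form a Riesz basis [2]. In contrast, Castro and Cox [1] found that for $a=1/x$ all solutions vanish for $t>2$. Freitas, Hefti and Siegl [3] treated $a=\alpha/x$. They proved that the spectrum is finite exactly when $\alpha=n\in\mathbb N$. It then consists of $n-1$ negative eigenvalues, and a solution vanishes in finite time if and only if its data satisfy $n-1$ orthogonality conditions. In the opposite direction, Kleinhenz and Wang [9] excluded finite-time extinction on closed manifolds for dampings with $L^p$ singularities, $p>1$; see also [10].

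We pass from the family $\alpha/x$ to arbitrary dampings. For $\gamma<1$, extinction can only be caused by a layer $n/x$ at an endpoint. The lengths $\ell_0,\ell_1$ of the two layers give the eigenvalue density $\frac2\pi(1-\ell_0-\ell_1)$ and the exact extinction time $2\max(\ell_0,\ell_1)$, cf. Theorems 2.2 and 3.1. In $\mathcal A_1$, each $n/x$ belongs to a $2(n-1)$-parameter family of layers with the same effect. These families produce all dampings with finite spectrum, cf. Theorem 2.3.

Some of the tools are classical. The Paley–Wiener theorem is used as in [3] and as in Henry's work on small solutions of delay equations [6]. The link between non-scattering wave equations and Toda-type lattices goes back to [11, 13]. The lattice in Lemma 2.7 is that of Volterra and Kac–van Moerbeke [8], with a dissipative boundary condition, and we use Volterra's Lyapunov function for it.

## 2. Spectrum

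In $\mathcal H=W_0^{1,2}(\mathcal I)\times L^2(\mathcal I)$, with squared norm $\|u'\|^2+\|v\|^2$, set
$$G(u,v)=(v,\,u''-2av),\qquad \operatorname{Dom}G=\{(u,v)\in (W_0^{1,2})^2:\ u''-2av\in L^2\},$$
and $J(u,v)=(u,-v)$. See [4, 5] for more general constructions.

**Proposition 2.1.** *For $a\in\mathcal A_1$, the operator $G$ generates a contraction semigroup, has compact resolvent, and satisfies $G^*=JGJ$.*

*Proof.* Since $|u(x)|^2\le x(1-x)\|u'\|^2$, multiplication by $a$ is bounded from $W_0^{1,2}$ to $W^{-1,2}$. It is compact, by approximation with bounded dampings. Hence $G$ has a compact inverse. Integration by parts shows that $G$ is dissipative and that $JG$ is symmetric. ∎

Let $\ell_0$ be the length of the largest interval $(0,\ell)\subset\mathcal I$ on which $a=n/x$ for some $n\in\mathbb N=\{1,2,\dots\}$, with $\ell_0=0$ if there is none. Define $\ell_1$ in the same way from $a(1-x)$. Clearly $\ell_0+\ell_1\le1$.

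**Theorem 2.2.** *Let $a\in\mathcal A_\gamma$ with $\gamma<1$. Counted with algebraic multiplicity, the number of eigenvalues of $G$ with $|\lambda|\le r$ is*
$$\tfrac2\pi(1-\ell_0-\ell_1)\,r+o(r),\qquad r\to\infty .$$
*The spectrum is finite if and only if $\ell_0+\ell_1=1$.*

To treat $\gamma=1$, consider the system
$$Y'=\xi\xi^T,\qquad \xi'=(Y^{-1}-x^{-1})\xi,\qquad x>0,\tag{2.1}$$
where $Y$ is a real positive definite matrix of size $n-1$, and $\xi\in\mathbb R^{n-1}$ is cyclic for $Y$ at the initial point. Let $\mathcal L_n$ be the set of the resulting functions
$$a=x^{-1}+\xi^TY^{-1}\xi .$$
We shall see that they are analytic on $(0,\infty)$ and that $n/x\in\mathcal L_n$. They are parametrized by the eigenvalues of $Y(1)$ and the moduli of the components of $\xi(1)$ in its eigenbasis.

**Theorem 2.3.** *Let $a$ range over $\mathcal A_1$.*

(i) *The spectrum of $G$ is finite if and only if*
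$$a(x)=a_L(x)\ \text{ on }(0,x_0),\qquad a(x)=a_R(1-x)\ \text{ on }(x_0,1)\tag{2.2}$$
*for some $x_0\in[0,1]$, $a_L\in\mathcal L_n$ and $a_R\in\mathcal L_m$. It then consists of $n+m-1$ simple negative eigenvalues. Here $n:=0$ if $x_0=0$, and $m:=0$ if $x_0=1$.*

(ii) *A set $\Sigma\subset\mathbb R$ is the spectrum of $G$ for some $a$ if and only if $\Sigma\subset(-\infty,0)$ and $\sum_{\lambda\in\Sigma}|\lambda|^{-1}<\infty$.*

The proofs occupy the rest of this section. Primes denote derivatives in the space variable, and $c,C,K$ are positive constants that may change.

### 2.1. Growth of solutions

For $0\le y\le x\le1$ put
$$S(x,y;\lambda)=\sum_{k\ge0}(2\lambda)^k\int_{y<y_1<\dots<y_k<x}\ \prod_{j=0}^k\frac{\sinh\lambda d_j}{\lambda}\ \prod_{j=1}^k a(y_j)\,dy_j,\tag{2.3}$$
where $d_0,\dots,d_k$ are the lengths of the pieces into which the $y_j$ cut $(y,x)$. In each space variable, $S$ solves
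$$f''=(\lambda^2+2\lambda a)f .$$
Set $f_L=S(\cdot,0)$, $f_R=S(1,\cdot)$ and $\Delta=S(1,0)=f_L'f_R-f_Lf_R'$. The second solution $f_L\int_xf_L^{-2}$ tends to $1$ at $0$, so only multiples of $f_L$ vanish there.

The first component of $(\lambda-G)^{-1}(u_0,u_1)$ is
$$U(x,\lambda)=\frac1{\Delta(\lambda)}\int_0^1f_L(\min(x,y))\,f_R(\max(x,y))\,\big(u_1+(\lambda+2a)u_0\big)(y)\,dy .\tag{2.4}$$
The eigenvalues are the zeros of $\Delta$. Eigenspaces are one-dimensional, so the algebraic multiplicity equals the order of the pole of the resolvent, which is the order of the zero.

Let $\varphi(x,\lambda)$ solve Krein's string equation $\varphi''=2\lambda a\varphi$ with $\varphi(0)=0$, $\varphi'(0)=1$, cf. [7]. Put $\Phi(r)=\varphi(1,r)$.

For an entire function $F$ of exponential type, let
$$h(F)=\limsup_{r\to\infty}\frac{\log|F(-r)|}r,\qquad h^+(F)=\limsup_{r\to\infty}\frac{\log|F(r)|}r .$$
The Cartwright class $\mathcal C$ consists of those $F$ with $\int\log^+|F(1+ik)|(1+k^2)^{-1}dk<\infty$. For non-zero functions in $\mathcal C$ we use the following facts [12, Lectures 16–17]:

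- $h$ is additive under multiplication, and $h+h^+\ge0$;
- $F$ has $(h(F)+h^+(F))r/\pi+o(r)$ zeros in $|\lambda|\le r$.

Note also that if three functions sum to zero, the largest of their values of $h$ occurs at least twice.

**Lemma 2.4.** *Let $a\in\mathcal A_1$ and $y<x$.*

(i) *$|S(x,y;\lambda)|\le e^{|\operatorname{Re}\lambda|(x-y)}\Phi(|\lambda|)$ and $|f_L(x,\lambda)|\le xe^{|\operatorname{Re}\lambda|x}\Phi(|\lambda|)$. Moreover $\log\Phi(r)=o(r)$. If $a\in\mathcal A_\gamma$ with $\gamma<1$, then $\log\Phi(r)=O(r^\theta)$, where $\theta=1/(2-\gamma)<1$.*

(ii) *$|S(x,y;\lambda)|\ge|\lambda^{-1}\sinh\lambda(x-y)|$ for $\operatorname{Re}\lambda>0$, and $|f_L(x,\lambda)|\le x|\lambda|^2|\Delta(\lambda)|$ for $\operatorname{Re}\lambda=1$.*

(iii) *$S(x,y)\in\mathcal C$ and $h^+(S(x,y))=x-y$. If $0<y<x<1$, then also $h(S(x,y))=x-y$.*

(iv) *If $F$ is entire of exponential type and $|F|\le M|\lambda|^2|\Delta|$ on $\operatorname{Re}\lambda=1$, then*
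$$|F(\lambda)|\le eM|2-\lambda|^2\,\Phi(|2-\lambda|)\,e^{h(F)(1-\operatorname{Re}\lambda)},\qquad\operatorname{Re}\lambda\le1 .$$

*Proof.* (i) The two bounds follow from $|\lambda^{-1}\sinh\lambda d|\le de^{|\operatorname{Re}\lambda|d}$ and the convexity of $\varphi(\cdot,r)$.

Consider the $k$-th term of the series for $\Phi$, $k\ge2$. Bound the gap to the left of each $y_j<1/k$ by $y_j$, and the gap to the right of each $y_j>1-1/k$ by $1-y_j$. The remaining $k'+1$ gaps have product at most $(k'+1)^{-k'-1}\le e^kk^{-k'}$. So the $k$-th Taylor coefficient of $\Phi$ is at most $(2e\varepsilon_k)^k/k!$, where
$$\varepsilon_k=\int_0^1\min(y,1-y,1/k)\,a(y)\,dy .$$
We have $\varepsilon_k\to0$, and $\varepsilon_k=O(k^{\gamma-1})$ in $\mathcal A_\gamma$. This gives the growth of $\Phi$.

(ii) Let $\operatorname{Re}\lambda>0$. The identity
$$f_L'\overline{f_L}(x)=\int_0^x\big(|f_L'|^2+(\lambda^2+2\lambda a)|f_L|^2\big)\tag{2.5}$$
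shows that $f_L(x)\neq0$ and that $M_L=f_L'/f_L$ satisfies $\operatorname{Re}(M_L/\lambda)\ge\operatorname{Re}\lambda/(x|\lambda|^2)$. The same holds for $M_R=-f_R'/f_R$ with $1-x$ in place of $x$. Also $\Delta=f_Lf_R(M_L+M_R)$.

Replacing $a$ by $ta$, $0\le t\le1$, we get
$$\partial_t\log|\Delta|=2\int_0^1a\operatorname{Re}\frac{\lambda}{M_L+M_R}\,dx\ge0 .$$
This proves the lower bound on $(0,1)$, and likewise on any subinterval. On $\operatorname{Re}\lambda=1$ we now have $|f_R|\ge(1-x)/|\lambda|$ and $|M_L+M_R|\ge1/(|\lambda|x(1-x))$, which gives the second bound.

(iii) The function $\log|\lambda S/\sinh\lambda(x-y)|$ is non-negative and harmonic for $\operatorname{Re}\lambda>0$. It is therefore Poisson integrable on $\operatorname{Re}\lambda=1$, so $S\in\mathcal C$. The value of $h^+$ follows from (i) and (ii). For interior points, dominated convergence in (2.3) gives
$$2\kappa e^{-\kappa(x-y)}S(x,y;-\kappa)\to\exp\Big(-\int_y^xa\Big),\qquad\kappa\to\infty .$$

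(iv) Apply the Phragmén–Lindelöf principle in $\operatorname{Re}\lambda<1$ to the quotient of $F(\lambda)e^{h(F)(\lambda-1)}$ by $(2-\lambda)^2e^{\lambda-1}\Delta(2-\lambda)$. The denominator is bounded below by (ii) and above by (i). ∎

**Lemma 2.5.** *There are $\tau_0,\tau_1\in[0,1]$ such that, for $x\in\mathcal I$,*
$$h(f_L(x))=|x-\tau_0|-\tau_0,\qquad h(f_R(x))=|1-x-\tau_1|-\tau_1 .$$
*If $\tau_0+\tau_1\le1$, then $h(\Delta)=1-2\tau_0-2\tau_1$.*

*Proof.* Let $g(x)=h(f_L(x))+x$, so that $0\le g(x)\le2x$. For $0<x_1<x_2<x_3<1$,
$$f_L(x_2)S(x_3,x_1)=f_L(x_1)S(x_3,x_2)+f_L(x_3)S(x_2,x_1).$$
Hence the largest of $g(x_1)$, $g(x_2)$ and $g(x_3)-2(x_3-x_2)$ occurs at least twice.

If $g(x_1)>g(x_2)$, this forces $g$ to be a positive constant on $(0,x_2)$, contradicting $g(0+)=0$. So $g$ is non-decreasing. Consequently $g(x_3)-g(x_2)\le2(x_3-x_2)$, with equality when $g(x_2)>0$, as one sees by taking $x_1$ small. Thus $g=2(x-\tau_0)_+$ for some $\tau_0\in[0,1]$. The argument for $f_R$ is symmetric.

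Next, use
$$f_L(x_2)f_R(x_1)-f_L(x_1)f_R(x_2)=\Delta\,S(x_2,x_1).$$
If $\tau_0<x_1<x_2<1-\tau_1$, the two products have $h=1-2\tau_0-2\tau_1\pm(x_2-x_1)$, and the formula for $h(\Delta)$ follows. If $\tau_0+\tau_1=1$, letting $x_1,x_2\to\tau_0$ gives $h(\Delta)\le-1$, while $h(\Delta)\ge-h^+(\Delta)=-1$. ∎

### 2.2. Polynomial solutions

The substitution $P=e^{-\lambda x}f$ leads to
$$P''+2\lambda P'=2\lambda aP.\tag{2.6}$$
We write $P_L=e^{-\lambda x}f_L$, and for any solution
$$w=P'/P,\qquad\Pi=P'+2\lambda P,\qquad E^2=|P'+\lambda P|^2+|\lambda P|^2 .$$
Then $\Pi'=2\lambda aP$ and $(E^2)'=a(|\Pi|^2-|P'|^2)-2\operatorname{Re}\lambda\,|P'|^2$. Therefore
$$-a\le(\log E)'\le a+2|\operatorname{Re}\lambda|,\qquad\operatorname{Re}\lambda\le0.\tag{2.7}$$

A *polynomial solution of degree $N$* is a real solution $P=\sum_{k\le N}p_k(x)\lambda^k$ on some interval, with $0\le a\in L^1_{\rm loc}$ and $p:=p_N\not\equiv0$, such that $P$ and $P'$ are coprime as polynomials in $\lambda$. By uniqueness for (2.6), a common factor would not depend on $x$.

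Comparing coefficients gives $p'=ap$ and $p_k''=2ap_{k-1}-2p_{k-1}'$. Thus $p$ never vanishes, and the coefficients solve an autonomous analytic system with $a=p'/p$. In particular, $a$ is analytic and is determined by $(P,P')$ at one point.

Let $N\ge1$ and $n=N+1$, let $\lambda_j(x)$ be the zeros of $P(x,\cdot)$, and put
$$\sigma=-\sum_j\lambda_j,\qquad R=\prod_jP'(x,\lambda_j(x))\ne0 .$$
We claim that
$$(2\sigma+a)'=-a^2,\qquad(\log|Rp^n|)'=2\sigma+a.\tag{2.8}$$
The first identity is the equation for $p_N''$, since $p_{N-1}=\sigma p$.

For the second, a zero cannot stay multiple on an interval, because differentiating $P(x,\lambda_j(x))=0$ would give $P'=0$ there. At simple zeros,
$$\frac d{dx}\log P'(x,\lambda_j)=-2\lambda_j-\frac{\partial_\lambda P'}{\partial_\lambda P}(x,\lambda_j).$$
The last quotients are the residues of $\partial_\lambda P'/P$, and they sum to $Na$. This proves (2.8).

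Integrating twice from a fixed point $\ell$, we obtain for bounded $\ell-x$
$$\int_x^\ell(s-x)a^2\,ds=-\log|R(x)|-n\log|p(x)|+O(1).\tag{2.9}$$

**Lemma 2.6.** *For any admissible data at any point $x_1>0$, system (2.1) has a solution on $(0,\infty)$ with $Y>0$. The corresponding $a$ satisfies*
$$a\ge1/x,\qquad a'\ge-a^2,\qquad2\int_0^xsa\,ds\le2x+x|\xi|^2+\operatorname{tr}Y,$$
*and*
$$P_L=x\det(1+\lambda Y),\qquad w=\frac1x+\lambda\,\xi^T(1+\lambda Y)^{-1}\xi .\tag{2.10}$$

*Proof.* For $x>x_1$ we have $Y\ge Y(x_1)$, so there is no blow-up.

The function $H=|\xi|^2-2\log\det Y$ satisfies $H'=-2|\xi|^2/x$, and $(\operatorname{tr}Y)'=|\xi|^2$. Hence for $x<x_1$,
$$H(x)\le H(x_1)+2\operatorname{tr}Y(x_1)/x,\qquad Y(x)\le Y(x_1).$$
This bounds $\xi$ and $Y^{-1}$ on compact subsets of $(0,x_1]$.

Direct differentiation gives $a'+a^2=2|Y^{-1}\xi|^2$ and $2xa=2+(x|\xi|^2+\operatorname{tr}Y)'$, which yield the inequalities.

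For $P=x\det(1+\lambda Y)$, the logarithmic derivative is the $w$ of (2.10). Using $(1+\lambda Y)^{-1}Y^{-1}=Y^{-1}-\lambda(1+\lambda Y)^{-1}$, one finds $w'+w^2+2\lambda w=2\lambda a$. So $P$ solves (2.6) and vanishes at $0$, whence $P=\det(1+\lambda Y(0+))P_L$. By cyclicity, $P$ and $P'$ are coprime at $x_1$. The determinant is therefore $1$. ∎

For $a=n/x$ one has $P_L=xL^{(1)}_{n-1}(-2\lambda x)/n$, cf. [3]. The Laguerre polynomial has simple positive zeros, so $w$ has the form (2.10). Thus $n/x\in\mathcal L_n$. The next lemma recognizes this damping.

**Lemma 2.7.** *Let $P$ be a polynomial solution of degree $N=n-1\ge1$ on $(0,\ell]$ with $p_0=x$. Suppose that, along some sequence $x\to0$,*
$$c\le x|\lambda_j(x)|\le C\ \text{ for all }j,\qquad|R(x)|\ge c,\qquad x\int_x^\ell a^2\le C.\tag{2.11}$$
*Then $a=n/x$ and $P=P_L$.*

*Proof.* Along the sequence, $|p|=x/\prod|\lambda_j|\asymp x^n$. Hence $\int_x^\ell a=n\log(1/x)+O(1)$, and (2.9) is at most $n^2\log(1/x)+C$. Also $x\int_x^\ell a\,ds/s\le C$ by Cauchy–Schwarz. On expanding the square, the logarithms cancel and
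$$\int_x^\ell(s-x)(a-n/s)^2\,ds\le C .$$
So $\int_0^\ell s(a-n/s)^2ds<\infty$. In particular $sa$ is integrable, and $P=P_L$ because $P/x\to1$ along the sequence.

Moreover, $xa(xs)\to n/s$ in $L^1((0,1),s\,ds)$ as $x\to0$. By continuous dependence, the polynomials $P(x,\lambda/x)/x$ and $P'(x,\lambda/x)$ converge to those of the damping $n/s$ at $s=1$.

We now expand $w$ in a continued fraction. With $z=2\lambda$ and $\phi_0=w/z$, define
$$b_j=\lim_{z\to\infty}z\phi_j,\qquad\phi_{j+1}=\frac{b_j}{z\phi_j}-1,$$
as long as $b_j\neq0$. Then $b_0=a$, and we set $b_{-1}=a$. For $j=0$, the Riccati equation for $w$ reads
$$\phi_j'=-z\phi_j(1+\phi_j)+b_j+(b_j-b_{j-1})\phi_j .$$
If this holds for $j$, then
$$\phi_{j+1}'=(1+\phi_{j+1})\big(b_j'/b_j-b_j+b_{j-1}-z\phi_{j+1}\big)+b_j .$$
Letting $z\to\infty$ gives
$$b_j'=b_j(b_{j+1}-b_{j-1}),\tag{2.12}$$
and then the Riccati equation for $j+1$. Two steps lower the degree of $z\phi_j$ by one, so $b_{2N+1}=0$.

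For the damping $n/x$, (2.12) gives $b_j=c_j/x$ with $c_{2i-1}=c_{2i}=n-i$. By the convergence above, our $b_0,\dots,b_{2N}$ are defined and positive for small $x$, and $\delta_j:=xb_j-c_j\to0$. The function
$$W=\sum_{j=0}^{2N}\big(\delta_j-c_j\log(1+\delta_j/c_j)\big)\ge0$$
satisfies
$$xW'=\sum_{j=0}^{2N}\delta_j(\delta_{j+1}-\delta_{j-1})=-\delta_0^2,\qquad W(0+)=0 .$$
Hence $W=0$. So $a=n/x$ near $0$, and by analyticity on $(0,\ell]$. ∎

### 2.3. Rigidity for $\gamma<1$

**Proposition 2.8.** *If $a\in\mathcal A_\gamma$ with $\gamma<1$, then $\tau_0=\ell_0$ and $\tau_1=\ell_1$.*

*Proof.* The Laguerre formula gives $\tau_0\ge\ell_0$. Conversely, fix $0<\ell<\tau_0$ and write $f=f_L$, $P=P_L$. We must show that $a=n/x$ on $(0,\ell)$. By Lemma 2.4,
$$|P(x,\lambda)|\le C\exp(C|\lambda|^\theta),\qquad x<\tau_0,\ \lambda\in\mathbb C.\tag{2.13}$$
Let $\eta(s)=s+\int_0^sta\,dt\le Cs^{1-\gamma}$. Integrating the equation for $f$ shows that
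$$|f'-1|\le\tfrac12\ \text{ on }[0,s_0]\quad\text{whenever }|\lambda|\eta(s_0)\le\tfrac16.\tag{2.14}$$
One may always take $s_0=c(1+|\lambda|)^{-1/(1-\gamma)}$.

*Step 1: real zeros.* Suppose that $[y,y+d]\subset(0,\tau_0)$, $\int_y^{y+d}a\le\frac14$, and $f(y,-\kappa)=0$ with $\kappa>0$. We claim that
$$\kappa\le Cd^{-1/(1-\theta)}.\tag{2.15}$$
We may assume $\kappa d\ge1$. From $f(s_0)=-f'(y)S(y,s_0)$ we get $|f'(y)|\ge s_0e^{-\kappa y}/(2\Phi(\kappa))$. The series (2.3) gives
$$\kappa e^{-\kappa d}S(y+d,y)\ge\tfrac12(1-e^{-2})-\tfrac12(e^{1/4}-1)>\tfrac14 .$$
Thus $|P(y+d,-\kappa)|\ge s_0e^{2\kappa d}/(8\kappa\Phi(\kappa))$, and (2.13) implies (2.15).

By (2.15), $f(\ell,-\kappa)\ne0$ for $\kappa\ge\kappa_0$. Zeros in $x$ are simple and stay away from $0$ locally uniformly in $\kappa$. Hence their number $\nu$ in $(0,\ell)$ is constant for $\kappa\ge\kappa_0$.

For small $x$, the interval $[x/2,x]$ has mass $\int a\le Cx^{-\gamma}$. It therefore contains a subinterval $[y,y+d]$ of mass at most $\frac14$ with $d\ge cx^{1+\gamma}$. By (2.15), the number of zeros in $(y,\ell)$ is constant for $\kappa\ge Cx^{-K}$. This number is $0$ for very large $\kappa$, again by (2.15) and the local integrability of $a$. So
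$$f(\cdot,-\kappa)\ \text{ has no zero in }[x,\ell]\ \text{ if }\kappa\ge Cx^{-K}.\tag{2.16}$$

*Step 2: $P$ is a polynomial.* Cut $[2x,\ell/2]$ into consecutive intervals of mass $3$ and a remainder of smaller mass. Let $I$ be one of these intervals, of length $d$, and suppose that its concentric triple $3I$ lies in $(0,\ell]$. The trapezoid $g$ equal to $1$ on $I$ and supported in $3I$ satisfies
$$\int g'^2+(\kappa^2-2\kappa a)g^2\le\frac2d+\frac53\kappa^2d-6\kappa<0\qquad\text{for }1\le\kappa d\le2 .$$
By Sturm's theorem, $f(\cdot,-\kappa)$ then has a zero in $3I$.

Together with (2.16), this shows that all the intervals have length at least $cx^K$. For $\kappa\ge\kappa_0$, those with length in $[1/\kappa,2/\kappa]$ lie within distance $2/\kappa$ of $0$ or of one of the $\nu$ zeros. So each dyadic range of lengths contains boundedly many of them, and
$$\int_x^\ell a\le C\log(1/x)\qquad\text{for small }x.\tag{2.17}$$
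Now (2.7) and (2.14) give $|P(x,ik)|\le C|k|^C$ for large real $k$. By (2.13) and Phragmén–Lindelöf, $P$ is a polynomial solution on $(0,\ell]$, with $p_0=x$. If $N=0$, then $a=1/x$. Assume from now on that $N\ge1$.

*Step 3: a mean square bound.* The zeros satisfy $\operatorname{Re}\lambda_j\le0$. By (2.7) and (2.14), for any $s_0$ admissible for $\lambda_j$,
$$|\lambda_j|\eta(x)>\tfrac16,\qquad|P'(x,\lambda_j)|\ge\tfrac12\exp\Big(-\int_{s_0}^xa\Big).\tag{2.18}$$
From (2.17) we get $p\ge x^C$ for small $x$. Since $\prod|\lambda_j|=x/p$ and $|\lambda_j|\ge c$, it follows that $|\lambda_j|\le x^{-C}$. Then (2.17) and (2.18) give $|R|\ge x^C$, and (2.9) gives $\int_x^\ell sa^2\,ds\le C\log(1/x)$.

Put
$$Q(x)=\int_0^\ell\min(s/x,\,x/s)\,s\,a(s)^2\,ds .$$
By Fubini's theorem and a dyadic decomposition, $\int_\delta^\ell Q(x)\,dx/x\le C\log(1/\delta)$. Hence $Q$ is bounded along some sequence $x\to0$.

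*Step 4: verification of (2.11) along this sequence.* We have $x\int_x^\ell a^2\le Q(x)\le C$. For $0<\varepsilon\le1$, Cauchy–Schwarz gives
$$\eta(\varepsilon x)\le C\sqrt\varepsilon\,x,\qquad\int_{\varepsilon x}^xa\le C/\sqrt\varepsilon .$$
In particular $x|\lambda_j|\ge c$.

For the upper bound, take $\lambda=1/x$ and $\rho(s)=P'/\Pi\in[0,1]$. Then
$$\rho'+2\lambda\rho=a(1-\rho)^2\le a,\qquad(\log(\Pi/p))'=-a\rho .$$
Multiply the first relation by $\rho$, integrate over $(x,\ell)$, and use $a\rho\le\lambda\rho^2+a^2/(4\lambda)$. This yields $\int_x^\ell a\rho\le\frac12(1+Q(x))$. Therefore
$$2\lambda\prod_j|\lambda-\lambda_j(x)|\le\frac{\Pi(x,\lambda)}{p(x)}\le C\,\frac{\Pi(\ell,\lambda)}{p(\ell)}\le C\lambda^{N+1}.$$
Each factor $|1-x\lambda_j|$ is at least $\max(1,x|\lambda_j|)$, so $x|\lambda_j|\le C$.

Finally, (2.18) with $s_0=\varepsilon x$ and a small fixed $\varepsilon$ gives $|R|\ge c$. Lemma 2.7 completes the proof. ∎

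### 2.4. Polynomial solutions for $\gamma=1$

**Proposition 2.9.** *Let $a\in\mathcal A_1$, and let $P_L$ be a polynomial solution of degree $N$ on $(0,\ell)$. Then $a$ coincides there with an element of $\mathcal L_{N+1}$.*

*Proof.* *Step 1: bad poles.* Call a pole of a real rational function *good* if it is real and simple with negative residue, and *bad* otherwise. We need the following fact.

**(B)** Let $A_k\to A\neq0$ and $B_k\to B$ be real polynomials of bounded degree, with $A_k,B_k$ coprime. Every bad pole of $B/A$ is a limit of bad poles of $B_k/A_k$. Every limit of such poles is a bad pole of $B/A$ or a common zero of $A$ and $B$.

Indeed, a sum of principal parts at good poles has non-negative imaginary part in the upper half-plane, and this survives in the limit. Also, a good pole at which $B\ne0$ is stable under perturbation.

Thus, for a polynomial solution, $w(x,\cdot)$ has bad poles for all $x$ or for none. In the first case their least modulus $\Lambda(x)$ is continuous. If $P_L$ gives no bad poles, then at a chosen point $w$ has the form (2.10) with $Y$ diagonal. The claim then follows from Lemma 2.6 and uniqueness for the coefficient system. It remains to exclude bad poles.

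*Step 2: descending solutions.* A complete Bernstein function is a function that is holomorphic off $(-\infty,0]$, non-negative on $(0,\infty)$, and has non-negative imaginary part in the upper half-plane. Such functions $\beta$ form a class closed under pointwise limits, and they satisfy $\beta(\lambda)\le(1+\lambda)\beta(1)$ for $\lambda>0$. Rational ones have only good poles.

Call a polynomial solution on $(x_*,x^*)$, $x_*\ge-\infty$, *descending* if:

- **(D1)** the zeros of $P$ lie in $\operatorname{Re}\lambda\le0$, and $P>0$, $P'\ge0$ for $\lambda>0$;
- **(D2)** for each $x$ there is a complete Bernstein function $\beta$ with $|w-\beta|\le\lambda$ for $\lambda>0$;
- **(D3)** there are bad poles, $\Lambda$ is unbounded as $x\downarrow x_*$, and $P(x,1)\ge c(1+\Lambda(x))^{-K}$.

If $P_L$ gives bad poles, then it is descending. Property (D1) is clear. For (D2), take $\beta=\varphi'/\varphi$. The identities
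$$(f_L'\varphi-f_L\varphi')'=\lambda^2f_L\varphi,\qquad(P_L\varphi'-P_L'\varphi)'=2\lambda P_L'\varphi$$
give $w\le\beta\le w+\lambda$.

For (D3), let $f=f_L$ vanish at $(x,\lambda)$, and take norms on $(0,x)$. If $\lambda$ is not real, (2.5) gives $\|f'\|=|\lambda|\|f\|$. If $\lambda$ is real, then
$$\lambda f'(x)\,\partial_\lambda f(x)=\|f'\|^2-\lambda^2\|f\|^2 .$$
By Poincaré's inequality, all poles with $|\lambda|<\pi/x$ are good. So $P_L(x,1)\ge x\ge\pi/\Lambda(x)$.

We shall prove that descending solutions do not exist. Suppose that $P$ is one, of minimal degree $N$. Its coefficients are non-negative, and $P$ and $\Pi$ are non-decreasing in $x$ for $\lambda>0$. By (D1) and (D2),
$$P(x,\lambda)\le(1+\lambda)^NP(x,1),\qquad\Pi(x,\lambda)\le2(1+\lambda)^{N+1}\Pi(x,1),\qquad\lambda>0.\tag{2.19}$$

Moreover, $\Lambda\to\infty$ as $x\downarrow x_*$. Otherwise (D3) and monotonicity give $P(x,1)\ge c$ throughout. Then $\Pi'=2aP$ at $\lambda=1$ shows that $a$ is integrable near $x_*$. So $p\ge c$ and all zeros stay bounded, contrary to (D3).

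*Step 3: rescaling.* By (D3), the function $\Theta(x)=\Lambda^{2K}P(x,\Lambda)\Pi(x,\Lambda)$, with $\Lambda=\Lambda(x)$, tends to $\infty$ as $x\downarrow x_*$. Choose $x_k\to x_*$ with $\Theta(x)\ge\Theta(x_k)$ for all $x\le x_k$. Put $L_k=\Lambda(x_k)$ and
$$P_k(s,\lambda)=\frac{P(x_k+s/L_k,\,L_k\lambda)}{P(x_k,L_k)},\qquad s\le0 .$$
These are polynomial solutions satisfying (D1) and (D2), with associated functions $a_k,\Pi_k,\Lambda_k$. We have $P_k(0,1)=\Lambda_k(0)=1$. We may assume that $V_k:=\Pi_k(0,1)\to V\in[2,\infty]$.

The choice of $x_k$ and (2.19) bound the product of $P_k(s,1)$ and $\Pi_k(s,1)/V_k$ from below. Both factors are at most $1$, so
$$\tfrac12(1+\Lambda_k(s))^{-K'}\le P_k(s,1),\ \Pi_k(s,1)/V_k\le1,\qquad K'=2K+2N+1.\tag{2.20}$$

For an integer $r\ge2$, let $s_k(r)$ be the smallest $s$ with $\Lambda_k(s)=r$. On $[s_k(r),0]$ the following hold:

- the coefficients of $P_k$ and $P_k'/V_k$ are bounded;
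- both quantities in (2.20) are at least $c_r>0$, by monotonicity;
- $\int a_k\le C_rV_k$, because $\Pi_k'=2a_kP_k$ at $\lambda=1$.

If $V=\infty$, this interval has length at most $C_r/V_k$ for large $k$, since $P_k'(s,1)\ge c_rV_k-2$.

*Step 4: common zeros.* Fix $\mu\neq0$ with $\operatorname{Re}\mu\le0$. If $(P_k,P_k'/V_k)$ at $\lambda=\mu$ tends to zero at some points $t_k\in[s_k(r),0]$, then it also tends to zero at $s_k(r)$. For $V<\infty$ this follows from (2.7). For $V=\infty$ it follows from Gronwall's inequality and the bounds on mass and length just obtained.

Pass to a subsequence along which $(P_k,P_k'/V_k)$ converges at $s_k(r)$ for every $r$. The sets $Z_r$ of non-zero common zeros of the limits increase with $r$ and have at most $N$ elements. Choose an integer $r_0\ge2$ exceeding the moduli of all their elements.

For $s\le s_k(r_0)$, all bad poles have modulus at least $r_0$. A limit of such poles therefore cannot be a common zero, and (B) gives:

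**(★)** Let $t_k\in[s_k(r),s_k(r_0)]$, with $\Lambda_k(t_k)$ bounded and $(P_k,P_k'/V_k)(t_k)\to(A,B)$ along a subsequence. Then $B/A$ has bad poles, and their least modulus is $\lim\Lambda_k(t_k)$.

If $V=\infty$, then $B/A$ is a complete Bernstein function by (D2), which contradicts (★). So $V<\infty$.

*Step 5: the limit is descending.* For $r>r_0$, let $\tilde s_k(r)$ be the largest $s<s_k(r_0)$ with $\Lambda_k(s)=r$. On $[\tilde s_k(r),s_k(r_0)]$ we have $r_0\le\Lambda_k\le r$. By (★), the polynomials $P_k'$ stay away from zero there for large $k$. On the other hand, $\int P_k'(s,\lambda)\,ds\le(1+\lambda)^N$ for $\lambda=1,\dots,N+1$. Hence these intervals have bounded length for each $r$.

Translate $s_k(r_0)$ to $0$, and arrange that $\tilde s_k(r)\to\tilde s(r)$ for every $r$. The $P_k$ are uniformly Lipschitz in $s$ on each of these intervals. A non-zero polynomial of degree at most $N$ cannot have zeros of $N+1$ different moduli. So $\tilde s(r)$ decreases to some $s_*\ge-\infty$ without reaching it.

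Along a subsequence, $P_k\to P_\infty$ locally uniformly on $(s_*,0)$, and $a_k\,ds$ converges to a locally finite measure $\omega$. Equation (2.6) holds in the limit with $\omega$ in place of $a$. The leading coefficient $q$ of $P_\infty$ is locally Lipschitz and satisfies $q'=q\omega$. Thus $q$ never vanishes, and $\omega$ is absolutely continuous. The functions $\Pi_k(\cdot,\lambda)$, $\lambda>0$, are monotone with a continuous limit, so $P_k'\to P_\infty'$ locally uniformly.

Divide $P_\infty$ by the monic greatest common divisor of $P_\infty$ and $P_\infty'$. Properties (D1) and (D2) pass to the limit, and (D3) follows from (★) and (2.20). We have obtained a descending solution. By minimality of $N$, the divisor is trivial and $P_\infty$ has degree $N$.

*Step 6: conclusion.* Fix $s\in(s_*,0)$, and let $x_k'\to x_*$ be the corresponding points in the original variable. The rescaled pairs $(P,P')$ at $x_k'$ converge to the coprime pair $(A,B)=(P_\infty,P_\infty')(s)$ of degree $N$.

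By (D2) and coprimality, $p_0>0$ for every descending solution, so $A(0)>0$. Consequently, at $x_k'$,
$$|\lambda_j|\asymp L_k,\qquad a=O(L_k),\qquad|P'(\lambda_j)|\asymp L_kp_0,\qquad\partial_\lambda w|_{\lambda=0}=O(1),\qquad\frac{p_0'}{L_kp_0}\to\frac{B(0)}{A(0)} .$$

The coefficient $p_0$ is affine and non-decreasing. Suppose it is constant, say $p_0=1$. Then $p_1''=2a$, so $p_1'-2\log p$ is constant. This is impossible, since at $x_k'$ the quantity $p_1'=\partial_\lambda w|_{\lambda=0}$ is bounded while $p=1/\prod|\lambda_j|\to0$.

Thus $p_0'>0$ for every descending solution of minimal degree. This applies to $P_\infty$ too, so $B(0)>0$.

After a translation and normalization, $p_0=x$. Then $x_k'L_k\asymp1$, so $x_*=0$. The first two conditions in (2.11) hold along $x_k'$, and the third follows from $(2\sigma+a)'=-a^2$. Lemma 2.7 gives $a=n/x$ and $P=P_L$. This solution has no bad poles, a contradiction. ∎

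### 2.5. Proofs of Theorems 2.2 and 2.3

*Proof of Theorem 2.3.* (i) Assume (2.2). If $x_0\in\{0,1\}$, apply Lemma 2.6. Otherwise
$$\Delta=e^\lambda P_LP_R\,(2\lambda+w_L+w_R),$$
where $P_L,w_L$ belong to $a_L$ at $x_0$, and $P_R,w_R$ belong to $a_R$ at $1-x_0$. So $e^{-\lambda}\Delta$ is a polynomial of degree $n+m-1$.

By (2.10), the last factor has one simple zero in each component of the real line with its poles removed. Each common pole of $w_L$ and $w_R$ gives one more simple zero of $\Delta$. These account for all $n+m-1$ zeros. They are negative because $\Delta>0$ on $[0,\infty)$.

Conversely, let the spectrum be finite. By Hadamard's theorem and $h^+(\Delta)=1$, the function $e^{-\lambda}\Delta$ is a polynomial. Hence $h(\Delta)=-1$, and Lemma 2.5 gives $\tau_0+\tau_1\ge1$.

For $x<\tau_0$ we have $h(P_L)=h^+(P_L)=0$. By Lemma 2.4(ii), $P_L$ is polynomially bounded on $\operatorname{Re}\lambda=1$, uniformly in $x$. By Phragmén–Lindelöf, it is a polynomial solution. Proposition 2.9 now gives $a=a_L\in\mathcal L_n$ on $(0,\tau_0)$. In the same way, $a=a_R(1-x)$ on $(1-\tau_1,1)$ with $a_R\in\mathcal L_m$.

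These two intervals cannot overlap. Otherwise analyticity would give $a_L(x)=a_R(1-x)\ge1/(1-x)$ on $\mathcal I$, although $a_L$ is bounded near $1$. So (2.2) holds with $x_0=\tau_0=1-\tau_1$.

For later use, note that every representation (2.2) has $x_0\le\tau_0$ and $1-x_0\le\tau_1$. Hence $x_0=\tau_0=1-\tau_1$ in every such representation.

(ii) Real eigenvalues are negative. For a function of exponential type, the sums $\sum_{|\lambda_j|\le r}1/\lambda_j$ over its non-zero zeros are bounded, by Lindelöf's theorem [12]. This proves necessity.

For sufficiency, write $\Sigma=\{-1/y_j\}$ with distinct $y_j>0$ and $\sum y_j<\infty$. Let $a_N\in\mathcal L_{N+1}$ have the data
$$Y(1)=\operatorname{diag}(y_1,\dots,y_N),\qquad\xi(1)=(y_1,\dots,y_N)^T .$$
If $\Sigma$ has $N$ elements, then $a_N$ has spectrum $\Sigma$ by (2.10).

Let $\Sigma$ be infinite. By Lemma 2.6, $\int_0^1xa_N$ and $a_N(1)$ are bounded, and $(1/a_N)'\le1$. The last inequality bounds $a_N$ near $1$, and it gives $\log(1+\delta a_N(x))\le\int_x^{x+\delta}a_N$. So the $a_N$ are bounded on compact subsets of $(0,1]$, and they have a local weak-* limit point $a\in\mathcal A_1$.

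The Cauchy data of the polynomial solutions at $x=1$ converge to
$$D=\prod_j(1+\lambda y_j)\qquad\text{and}\qquad D\cdot\Big(1+\sum_j\frac{\lambda y_j^2}{1+\lambda y_j}\Big),$$
which have no common zero. The limiting solution of (2.6) is bounded by $x\exp(|\lambda|\sum y_j)$. It therefore equals $P_L$ times a zero-free entire function of $\lambda$. Thus $\Delta$ has the same zeros as $D$. ∎

*Proof of Theorem 2.2.* By Lemma 2.5 and Proposition 2.8, $h(\Delta)+h^+(\Delta)=2(1-\ell_0-\ell_1)$, which gives the counting formula. In particular, the spectrum is infinite if $\ell_0+\ell_1<1$. If $\ell_0+\ell_1=1$, it is finite by Theorem 2.3(i). ∎

## 3. Time evolution

Let $\mathcal M$ be the closed span of the root vectors of $G$. Let $\mathcal N$ be the space of initial data whose solutions vanish in finite time, and let $T(a)$ be the least $T\ge0$ with $e^{TG}\mathcal N=\{0\}$.

**Theorem 3.1.** *Let $a\in\mathcal A_1$.*

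(i) *$\mathcal N=(J\mathcal M)^\perp$ and $T(a)\le2$.*

(ii) *If $a\in\mathcal A_\gamma$ with $\gamma<1$, then*
$$T(a)=2\max(\ell_0,\ell_1).$$
*In particular, the following are equivalent: no non-zero solution vanishes in finite time; the root vectors are complete; $\ell_0=\ell_1=0$.*

(iii) *If $a$ has the form (2.2), then $\mathcal N$ has codimension $n+m-1$ and $T(a)=2\max(x_0,1-x_0)$.*

*Proof.* Since $G^*=JGJ$, the space $(J\mathcal M)^\perp$ is the common kernel of the Riesz projections of $G$. It contains $\mathcal N$, because $e^{tG}$ is invertible on each root subspace.

Conversely, let $(u_0,u_1)\in(J\mathcal M)^\perp$ and fix $x$. The function $U(x,\cdot)$ in (2.4) is then entire. Being a quotient of functions of exponential type, it is of exponential type. It is also the Laplace transform of the bounded function $u(x,\cdot)$. So it belongs to $\mathcal C$, and by the Paley–Wiener theorem $u(x,t)=0$ for $t>h(U)$.

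Apply Lemma 2.4(ii) and (iv) to $f_L$ and $f_R$ in (2.4). The resulting factor $y(1-y)$ makes the integral converge, and we obtain
$$h(U)+h(\Delta)\le\sup_{0<s\le t<1}\big(h(f_L(s))+h(f_R(t))\big)=\max(0,\,1-2\tau_0,\,1-2\tau_1).$$
The supremum is computed at the vertices of the triangle, by convexity. As $h(\Delta)\ge-1$, this proves (i).

Now assume $\tau_0+\tau_1\le1$. By Lemma 2.5, the last bound gives $T(a)\le2\max(\tau_0,\tau_1)$. We prove the opposite inequality.

Write $T=T(a)$ and $\mathcal R(\lambda)=(\lambda-G)^{-1}$. For $z\in\mathcal H$ and $z'\in\mathcal N$ we have $\langle e^{TG}z,Jz'\rangle=\langle z,Je^{TG}z'\rangle=0$. So $e^{TG}$ maps $\mathcal H$ into $\mathcal M$.

Let $z$ be a finite combination of root vectors and $z'\in\mathcal H$, both of norm one. Then $F=\Delta\,\langle\mathcal R(\cdot)z,z'\rangle$ is entire and is $\Delta$ times a rational function. Also $|F|\le|\Delta|$ on $\operatorname{Re}\lambda=1$. Lemma 2.4(iv) gives
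$$|\Delta(-r)|\,\|\mathcal R(-r)|_{\mathcal M}\|\le e^{h(\Delta)r+o(r)}$$
for $-r$ outside the spectrum. From
$$\mathcal R(\lambda)=\int_0^Te^{-\lambda t}e^{tG}\,dt+e^{-\lambda T}\mathcal R(\lambda)e^{TG}$$
we conclude that $|\Delta(-r)|\,\|\mathcal R(-r)\|\le e^{(T+h(\Delta))r+o(r)}$.

Finally, take $u_1=0$ and $-u_0''=\delta_x$. Then $\lambda U(x,\lambda)=x(1-x)-f_L(x)f_R(x)/\Delta$. Hence
$$h(f_L(x))+h(f_R(x))\le T+h(\Delta).$$
Letting $x\to0$ and $x\to1$ gives $T\ge2\tau_0$ and $T\ge2\tau_1$.

Thus $T(a)=2\max(\tau_0,\tau_1)$ whenever $\tau_0+\tau_1\le1$. Part (ii) follows from Proposition 2.8 and part (i). Part (iii) follows from Theorem 2.3(i) and the identity $x_0=\tau_0=1-\tau_1$ obtained in its proof. ∎

## 4. Further remarks and two open problems

For $a=\alpha/x$ with $\alpha\in\mathbb N$, Theorem 3.1 recovers the extinction theorem of [3] and shows that the time $2$ is exact. For $\alpha\notin\mathbb N$, and for $\alpha x^{-\beta}$ with $1<\beta<2$, it shows that no non-zero solution vanishes in finite time and that the root vectors are complete.

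The condition $\gamma<1$ in Theorems 2.2 and 3.1(ii) cannot be relaxed to $\gamma=1$. If $n\ge2$ and $a\in\mathcal L_n\setminus\{n/x\}$, analyticity gives $\ell_0=\ell_1=0$. Nevertheless, there are only $n-1$ eigenvalues, and $T(a)=2$.

The authors of [3] ask whether extinction can occur before time $2$. It can, once a single mode is set aside. The damping $a=1/\min(x,1-x)$ has the single eigenvalue $-2$, and all solutions satisfying one orthogonality condition vanish for $t\ge1$. By Theorem 3.1(iii), no damping in $\mathcal A_1$ with finite spectrum has a smaller value of $T(a)$.

Two questions are not settled here. The first is to describe explicitly all $a\in\mathcal A_1$ with $\tau_0>0$; we have done so only when $\gamma<1$ or when $P_L$ is a polynomial near $0$. The second is to treat dampings outside $\mathcal A_1$, for which the resolvent need not be compact.
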